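# Monitored Fermions with Dephasing: Zeno-Assisted Pinning and the Amplitude of Scale Invariant Correlations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dephasing turns the conditional state of a monitored fermion chain into a mixed, non-Gaussian state, whose phase diagram has been inferred from simulations and replica field theory. We analyze the microscopic master equation with rigorous error bounds. A single ratio, $g=J/\sqrt{\gamma_M(\gamma_M+\gamma_B)}$, of the hopping $J$, the measurement rate $\gamma_M$ and the dephasing rate $\gamma_B$ controls both ends of the phase diagram. For small $g$ we prove that density correlations decay exponentially and that the subsystem parity stays close to one. Thus arbitrarily weak measurements pin the fermions once dephasing is strong enough. For large $g$, with $\gamma_B/J$ bounded below, we prove that the conditional structure factor approaches $g|k|/2$ over a diverging range of scales. All bounds are uniform in the system size.

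## I. Introduction

Measurements localize particles and hopping spreads them. An unobserved environment takes part in this competition in two ways: it hides information from the observer, and it slows down transport.

Ladewig, Diehl and Buchhold [1] studied this interplay for free fermions with monitored densities and dephasing, extending Ref. [2]. They identified a pinned phase $(M)$ and two scale invariant regimes, one of them, $(C_D)$, strongly mixed. They could not settle the boundary between $(C_D)$ and $(M)$. Their simulations and a diffusion argument suggested a critical dephasing rate proportional to $1/\gamma_M$, while their renormalization group placed the boundary at larger measurement rates.

Later work changed the picture at $\gamma_B=0$, where nonlinear sigma models predict that critical behavior ends at an exponentially large length [3–5]. For random circuits, classical diffusion and interacting fermions, field theories instead predict a charge-sharpening transition [6–8]. The Gaussian approximation to these theories gives a structure factor linear in $|k|$, and Gaussian bosons can be treated exactly by Kalman filtering [9]. Imperfect detection has been studied in other fermion and spin models [10]. We know of no proof of either regime for the dephased chain of Ref. [1].

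Here we prove that the pinned phase exists in the whole region $\gamma_M(\gamma_M+\gamma_B)\gg J^2$. This includes $\gamma_M\ll J$, which no expansion in $J/\gamma_M$ can reach. In the opposite limit we derive the scale invariant correlations and their amplitude. The limiting formula there is the one expected from Gaussian theory [3, 5, 7]; the new result is its proof for the non-Gaussian lattice state.

## II. Key Results

On a ring of $L$ sites with $H=J\sum_x(c_x^\dagger c_{x+1}+\text{h.c.})$ and $\gamma=\gamma_M+\gamma_B$, the conditional state obeys

$$
d\rho=\mathcal L\rho\,dt+\sqrt{\gamma_M}\sum_x\{n_x-\langle n_x\rangle,\rho\}\,dW_x,\qquad 
\mathcal L\rho=-i[H,\rho]-\frac\gamma2\sum_x[n_x,[n_x,\rho]].\tag{1}
$$

We set

$$
g=\frac{J}{\sqrt{\gamma_M\gamma}},\qquad D=\frac{2J^2}{\gamma}=2g^2\gamma_M .
$$

Let $\mathrm{Cov}(O,O')=\frac12\langle\{O^\dagger,O'\}\rangle-\langle O\rangle^*\langle O'\rangle$ and $\mathrm{Var}\,O=\mathrm{Cov}(O,O)$. An overbar is the average over measurement records. The symbol $\mathbb E$ is its long-time average, along any sequence of times for which the limits exist. The observables of Ref. [1] are

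$$
C_{xy}=-\overline{\mathrm{Cov}(n_x,n_y)},\qquad \mathcal P_A=\overline{\langle(-1)^{N_A}\rangle^2},
$$

where $N_A$ is the particle number in an interval $A$. We also use the structure factor $S(k)=\mathbb E\,\mathrm{Var}\,n_k$, with $n_k=L^{-1/2}\sum_xe^{ikx}n_x$.

*Pinned phase –* The first result requires no lower bound on the detection efficiency $\gamma_M/\gamma$.

**Theorem 1.** *There are absolute constants $g_0,c>0$ such that the following holds for $g\le g_0$, any $L\ge3$, and any initial state of definite particle number. Let $F$, with $|F|\le1$, be a function of the occupations at distance at least $r\ge0$ from $x$. Then at time $t$*

$$
\overline{|\mathrm{Cov}(n_x,F)|}\le g^{(r+1)/6}+g^{-1/6}e^{-\gamma_Mt/6}.\tag{2}
$$

*At long times, every interval satisfies $\overline{\mathrm{Var}\,N_A}\le cg^{1/3}$ and $\mathcal P_A\ge1-4cg^{1/3}$.*

*Scale invariant regime –* Let $S_*(\kappa)$ be the positive root of $S_*^2=\kappa^2(\frac14-S_*)$, that is,

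$$
S_*(\kappa)=\frac\kappa2\left(\sqrt{1+\kappa^2}-\kappa\right).
$$

**Theorem 2.** *For each $\beta>0$ there are constants $g_1,c$ with the following property. Let $\gamma_B\ge\beta J$ and $g\ge g_1$, and start from a half-filled Slater determinant. Then every lattice momentum with $0<|k|\le1/g$ satisfies*

$$
-c\,\frac{g^{-1/30}}{g|k|}\le S(k)-S_*(g|k|)\le c|k|.\tag{3}
$$

*For $g\le|A|\le\min(g^{1.01},L/2)$, after averaging over the position of $A$,*

$$
\mathbb E\,\mathrm{Var}\,N_A=\frac g\pi\ln\frac{|A|}{g}+O(g).\tag{4}
$$

Hence $S(k)\simeq g|k|/2$ for $g^{-1/60}\ll g|k|\ll1$. This is the Fourier form of $C_{xy}\simeq g/[2\pi(x-y)^2]$.

*Phenomenological interpretation –* Reading out one site takes a time $1/\gamma_M$, during which a particle makes about $D/\gamma_M=2g^2$ diffusive hops. Dephasing reduces this number without reducing the readout rate.

*Synthesis (and limitations) –* Every $\gamma_M>0$ lies in the pinned phase once $\gamma_B\ge J^2/(g_0^2\gamma_M)$. This rules out a boundary that stays at nonzero $\gamma_M$ as $\gamma_B\to\infty$. By Theorem 2, pinning on the lattice scale fails for large $g$. The scale $\gamma_B\sim J^2/\gamma_M$ proposed in Ref. [1] is therefore the correct one for its onset.

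We do not prove that scale invariance extends to infinite distance, so we do not prove a sharp transition. We also do not address the distinction between the two scale invariant regimes of Ref. [1]. The constants and the error exponents are not optimized.

## III. Representations of the conditional dynamics

### A. Linear evolution and paths

We use the standard linear form of Eq. (1) [11]. Let $\mathbb Q$ be the measure under which the records $Y_x$ are independent Wiener processes, and let

$$
d\sigma=\mathcal L\sigma\,dt+\sqrt{\gamma_M}\sum_x\{n_x-\tfrac12,\sigma\}\,dY_x .\tag{5}
$$

Then $\rho=\sigma/\mathrm{tr}\,\sigma$, and the physical measure is $\mathrm{tr}\,\sigma\,d\mathbb Q$. For each record the evolution is completely positive, and it preserves the trace on average.

At fixed particle number $N$, a hop in the occupation basis has amplitude $J$, or $(-1)^{N-1}J$ across the last bond. We may therefore treat the sites as spins with fixed couplings $\pm J$.

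A matrix element of $\sigma$ gives each site a *label* $(n_x,n_x')$. We call the label *classical* if $n_x=n_x'$, and set $z_x=n_x+n'_x-1$ and $o_x=1-z_x^2$. Thus $o_x$ indicates a nonclassical label.

The Dyson series in $H$ expresses $\sigma$ as a sum over paths of labels. Each hop of the left or right configuration contributes a factor of modulus $J$. Each site contributes

$$
w_x=\exp\int\Big[\sqrt{\gamma_M}\,z_x\,dY_x-\frac{\gamma_M}2z_x^2\,dt-\frac\gamma2o_x\,dt\Big].\tag{6}
$$

Since $w_x>0$ and $E_{\mathbb Q}w_x=\exp(-\frac\gamma2\int o_x\,dt)$, the series converges absolutely in $L^1(\mathbb Q)$.

### B. Diffusive modes

Here and in the proof of Theorem 2, $\lesssim$ and $O(\cdot)$ hide constants depending only on $\beta$.

For an $L\times L$ matrix $a$, write $\hat a=\sum a_{xy}c_x^\dagger c_y$, so that $H=\hat h$. We use the Schatten norms $\|a\|_1,\|a\|_2,\|a\|_\infty$ and identify diagonal matrices with vectors in $\ell^2$. Let $P_x=|x\rangle\langle x|$ and $a^x=i[P_x,a]$. Then $a^x$ has rank at most two, and $\sum_x\|a^x\|_2^2=2\|a^{\rm off}\|_2^2$, where $a^{\rm off}$ is the off-diagonal part.

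On quadratic operators, $\mathcal L^\dagger$ acts as $\mathcal Aa=i[h,a]-\gamma a^{\rm off}$. Its diffusive modes are known [12]. Let $e_p=\mathrm{diag}(e^{ipx})$, let $\mathsf k$ be the one-particle momentum, and define

$$
\Omega_p=2J[\cos(\mathsf k+p)-\cos\mathsf k],\qquad \phi_p=e_p\,\frac{\gamma}{\gamma-\lambda_p-i\Omega_p}.
$$

Substitution gives $\mathcal A\phi_p=-\lambda_p\phi_p$ provided that $\mathrm{tr}(e_p^\dagger\phi_p)=L$. For even $L$ this equation is real, by the symmetry $\mathsf k\to\mathsf k+\pi$. For small $p$ the implicit function theorem gives

$$
\lambda_p=Dp^2[1+O(p^2)],\qquad \phi_p=e_p+\frac{i}{\gamma}[h,e_p]+O\!\left(\frac{J^2p^2}{\gamma^2}\right),\tag{7}
$$

with the remainder measured in operator norm.

For $u=\sum_{|p|\le\epsilon}u_pe_p$, set $\Phi u=\sum u_p\phi_p$ and $u'=\sum ip\,u_pe_p$. Also let

$$
j_x=|x\rangle\langle d_x|+|d_x\rangle\langle x|,\qquad |d_x\rangle=|x+1\rangle-|x-1\rangle .
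$$

Matrices with different momentum transfer are Hilbert–Schmidt orthogonal. Equation (7) and $(i[h,u])_{x,x\pm1}=iJ[u(x\pm1)-u(x)]$ therefore imply

$$
\|\Phi u-u\|_2\lesssim\epsilon\|u\|,\qquad 
\sum_x\Big\|(\Phi u)^x+\frac J\gamma u'(x)j_x\Big\|_2^2\lesssim\Big(\frac{\epsilon J}{\gamma}\Big)^2\|u'\|^2.\tag{8}
$$

Finally, $\mathbb E\rho$ is maximally mixed in the half-filled sector. Indeed, a stationary state of $\mathcal L$ commutes with all $n_x$ and with $H$, and hopping connects all configurations. By invariance under one-particle unitaries, a traceless $a$ then satisfies

$$
\mathbb E\,\tfrac12\langle\{\hat a^\dagger,\hat a\}\rangle=\chi\|a\|_2^2,\qquad \chi=\frac{L}{4(L-1)}.\tag{9}
$$

### C. Revealing the bath

Dephasing is the average over white-noise potentials $\sqrt{\gamma_B}\,dV_x/dt$. An observer who also knows $V$ assigns a Slater determinant to the system [13]. This state is described by the Hermitian matrix $Q_{xy}=2\langle c_y^\dagger c_x\rangle-\delta_{xy}$, which satisfies $Q^2=1$ and

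$$
dQ=(-i[h,Q]-\gamma Q^{\rm off})dt-\sqrt{\gamma_B}\sum_xQ^x\,dV_x+\sqrt{\gamma_M}\sum_x(P_x-QP_xQ)\,dW_x .\tag{10}
$$

In Eq. (10), $W$ is this observer's innovation process, which is independent of $V$. Wick's theorem gives the covariance of $\hat a$ and $\hat b$ as

$$
\mathcal C(a,b)=\tfrac14\mathrm{tr}(a^\dagger b-a^\dagger QbQ).
$$

The map $b\mapsto QbQ$ is a self-adjoint unitary, so $0\le\mathcal C\le\frac12$ as a Hilbert–Schmidt form. We write $\mathsf K$ for its restriction to diagonal matrices.

Revealing $V$ can only reduce the mean variance. With $f=e_k/\sqrt L$, this gives

$$
S(k)\ge\mathbb E\langle f,\mathsf Kf\rangle.\tag{11}
$$

The state space of $Q$ is compact and the diffusion is Feller. After passing to a subsequence, we may take $\mathbb E$ to be an expectation in a stationary law of Eq. (10).

## IV. Results: pinning and scale invariance

### A. Proof of Theorem 1

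We adapt disagreement percolation [14] to complex path weights. As in Bhattacharyya bounds for error correction [15], a square root removes the normalization of the conditional state.

Set $Z[O]=\mathrm{tr}(O\sigma_t)$ and $\Delta=Z[n_xF]Z[1]-Z[n_x]Z[F]$. Since $|\mathrm{Cov}(n_x,F)|\le1$,

$$
\overline{|\mathrm{Cov}(n_x,F)|}\le\overline{|\mathrm{Cov}(n_x,F)|^{1/2}}=E_{\mathbb Q}|\Delta|^{1/2}.\tag{12}
$$

Choose $\tau=\gamma_M^{-1}\ln(1/g)$ and $M=\lfloor t/\tau\rfloor$. For $M=0$, Eq. (2) is trivial. Otherwise, condition on the record up to time $t-M\tau$ and treat the state at that time as the initial state. Divide the remaining spacetime into cells, each covering one site for a time $\tau$.

#### 1. Zeno suppression of hopping

**Lemma 1.** *Fix a set of sites and their labels at both ends of a time interval of length $\tau$. Let $T_{\mathcal B}$ be the total weight of the paths on these sites that hop on exactly the bonds in $\mathcal B$. If $16J^2\tau\le\gamma$, then*

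$$
E_{\mathbb Q}|T_{\mathcal B}|\le\delta^{|\mathcal B|},\qquad \delta=4\sqrt{eJ^2\tau/\gamma}=4g\sqrt{e\ln(1/g)} .
$$

*Proof.* Each such path has at least $|\mathcal B|$ hops. By Eq. (6), for any $\mu\ge1$ the expectation is at most $\mu^{-|\mathcal B|}$ times a matrix element of $e^{\tau\mathsf H}$, where

$$
\mathsf H=\mu J\sum_{b\in\mathcal B}K_b-\frac\gamma2\sum_xo_x\le\sum_{b\in\mathcal B}\Big(\mu JK_b-\frac\gamma4O_b\Big).
$$

Here $K_b$ is the symmetric adjacency matrix of left and right hops on the bond $b=(x,x+1)$, so $\|K_b\|_\infty\le2$. Also $O_b=o_x+o_{x+1}$.

A hop flips both $o_x$ and $o_{x+1}$. Decompose a vector as $v_0+v_1+v_2$ according to the value of $O_b$. The quadratic form of the last bracket is at most

$$
4\mu J\|v_0\|\|v_2\|-\frac\gamma2\|v_2\|^2+\Big(2\mu J-\frac\gamma4\Big)\|v_1\|^2\le\frac{8\mu^2J^2}{\gamma}\|v\|^2 .
$$

The choice $\mu^2=\gamma/(16J^2\tau)$ gives the bound $(\sqrt e/\mu)^{|\mathcal B|}$. ∎

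#### 2. Exchanging replicas

The quantity $\Delta$ is a sum over pairs of paths $(\omega,\omega')$ with classical final labels. Each pair carries the product of its two weights, multiplied by

$$
[n_x(\omega)-n_x(\omega')]\,F(\omega),
$$

evaluated at the final time.

Each cell has two horizontal and two vertical edges, including dangling vertical edges at the initial and final times.

- A horizontal edge is *open* if either path hops across that bond during the corresponding time interval.
- A vertical edge is *open* unless both paths have the same classical label there.

Let $\Gamma$ be the open cluster of the final cell at $x$. A pair contributes only if the top edge of that cell is open.

Suppose that $\Gamma$ contains no initial cell and no final cell in the support of $F$. Exchange $\omega$ and $\omega'$ inside $\Gamma$. No hop crosses the boundary of $\Gamma$, and the labels agree on its vertical boundary edges, so the result is again a pair of paths. The exchange preserves $\Gamma$, the product of the weights, and $F(\omega)$, but it reverses the sign of $n_x(\omega)-n_x(\omega')$. These pairs therefore cancel. Only clusters with

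$$
|\Gamma|\ge\min(r+1,M)\tag{13}
$$

remain.

#### 3. The weight of a cluster

Fix $\Gamma$, its open horizontal edges, and the labels of both paths on all vertical edges of its cells. For a given $\Gamma$ there are at most $512^{|\Gamma|}$ such choices. The remaining sum factorizes into an exterior part and a product over *runs*, the horizontally connected components of $\Gamma$. These factors depend on disjoint parts of the record, so they are independent under $\mathbb Q$.

*Exterior.* This is a product $\mathcal E\mathcal E'$, with one factor per replica. Each factor is obtained from the initial state by the following operations:

- taking a matrix element on the initial cells of $\Gamma$;
- evolving by Eq. (5) on the sites outside $\Gamma$;
- projecting out or appending sites with classical labels;
- taking a final trace against $F$ or $1$.

Each operation contracts the expected trace norm. For the evolution step this holds because, with the record included in its output, the step is a quantum channel. Hence $E_{\mathbb Q}|\mathcal E|\le1$ and $E_{\mathbb Q}|\mathcal E'|\le1$. Cauchy–Schwarz gives $E_{\mathbb Q}|\mathcal E\mathcal E'|^{1/2}\le1$. In particular, the exterior is never expanded, and no factor exponential in its volume arises.

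*Runs with $m\ge1$ bonds.* The weight is $\sum T_{\mathcal B}T'_{\mathcal B'}$, summed over the $3^m$ pairs $(\mathcal B,\mathcal B')$ that together cover the run's bonds. By Lemma 1 and Cauchy–Schwarz, the expected square root of its modulus is at most $3^m\delta^{m/2}$. The run has between $m$ and $2m$ cells, so this is at most $3\delta^{1/4}$ per cell.

*Runs with no bonds.* Such a run is one cell in which both labels are constant. At least one of its vertical edges is open, so the labels are not equal and classical. From Eq. (6),

$$
E_{\mathbb Q}\sqrt{ww'}=\exp\Big[-\frac{\gamma_M\tau}8(z-z')^2-\frac{\gamma\tau}4(o+o')\Big]\le e^{-3\gamma_M\tau/8}=g^{3/8}.
$$

For small $g$, every cell thus costs at most $g^{1/5}$. The number of connected sets of $s$ cells containing a given cell is at most exponential in $s$. Subadditivity of the square root and Eq. (13) now give, with an absolute constant $c'$,

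$$
E_{\mathbb Q}|\Delta|^{1/2}\le\sum_{s\ge\min(r+1,M)}(c'g^{1/5})^s\le g^{\min(r+1,M)/6},
$$

provided that $g_0$ is small enough. Since $g^M\le g^{-1}e^{-\gamma_Mt}$, Eq. (2) follows from Eq. (12).

#### 4. Charge variance and parity

At fixed total particle number, $\overline{\mathrm{Var}\,N_A}=\sum_{x\in A,\,y\notin A}C_{xy}$. At most $2r$ of these pairs lie at distance $r$. At long times the sum is therefore at most $\sum_{r\ge1}2r\,g^{(r+1)/6}\le cg^{1/3}$.

For two independent samples $N_A,N_A'$ from the same conditional state,

$$
1-\langle(-1)^{N_A}\rangle^2=2\,\mathrm{Prob}(N_A-N_A'\text{ is odd})\le4\,\mathrm{Var}\,N_A .
$$

Averaging over records completes the proof. ∎

### B. Proof of Theorem 2

Write $S_*=S_*(g|k|)$. The condition $0<|k|\le1/g$ implies $L\ge2\pi g$, $1/L\lesssim|k|$, $Dk^2\le2\gamma_M$, and $g|k|/5\le S_*\le1/4$.

#### 1. Upper bound

In the mixed state of Eq. (1), let $y=\langle\widehat{\Phi f}\rangle$. It obeys

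$$
dy=-\lambda_ky\,dt+2\sqrt{\gamma_M}\sum_x\mathrm{Cov}(n_x,\widehat{\Phi f})\,dW_x .
$$

The long-time average of the drift of $|y|^2$ vanishes. Keeping one Fourier component of the sum and applying Jensen's inequality gives

$$
\lambda_k\,\mathbb E|y|^2\ge2\gamma_M\,\big|\mathbb E\,\mathrm{Cov}(n_k,\widehat{\Phi f})\big|^2 .
$$

By Eqs. (8) and (9), replacing $\widehat{\Phi f}$ by $n_k$ changes each of these two averages by $O(|k|)$. Moreover, $\mathbb E|\langle n_k\rangle|^2=\chi-S(k)$ and $\chi=\frac14+O(|k|)$. For a suitable constant $c'$, the quantity $S'=S(k)-c'|k|$ is thus either negative or satisfies

$$
S'^2\le g^2k^2[1+O(k^2)]\,(\tfrac14-S').
$$

This proves the upper bound in Eq. (3).

#### 2. Local equilibration

For the lower bound we use Eq. (11), and all expectations refer to the stationary process $Q$. Define

$$
\mathcal N(X)=\frac1L\sum_x\big(|X_{x+1,x+1}-X_{xx}|^2+|X_{x+1,x}|^2+|X_{x+2,x}|^2\big).
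$$

**Lemma 2.** $\ \mathbb E\,\mathcal N(Q)+\mathbb E\,\mathcal N(Qe_kQ)\lesssim g^{-1/5}$.

The proof is in the Appendix. Set $\epsilon=g^{-1/15}$, and let $\Pi$ project onto momenta $|q|\le\epsilon$. Since $\mathsf Kf=\frac14[f-\mathrm{diag}(QfQ)]$, the gradient term in $\mathcal N$ gives

$$
\mathbb E\|(1-\Pi)\mathsf Kf\|^2\lesssim g^{-1/5}/\epsilon^2=\epsilon .
$$

The same argument bounds the high momenta of $Q_{xx}$. Its zero mode vanishes at half filling, and each other low mode contributes $O(1/L)$ by Eq. (9). Hence $L^{-1}\mathbb E\sum_xQ_{xx}^2\lesssim\epsilon$.

Let $s_x=\frac14\mathrm{tr}(j_xQj_xQ)$. It involves only entries of $Q$ on the sites $x-1,x,x+1$, and $\mathcal C(j_x,j_x)=1-s_x$. We collect the small quantities in

$$
\mathcal R=\epsilon+\|(1-\Pi)\mathsf Kf\|+\Big(\frac1L\sum_xs_x^2\Big)^{1/2},\qquad \mathbb E\mathcal R^2\lesssim\epsilon .\tag{14}
$$

#### 3. Evolution of the covariance

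For operators $O,O'$, the generator obeys

$$
\mathcal L^\dagger(OO')=(\mathcal L^\dagger O)O'+O\mathcal L^\dagger O'-\gamma\sum_x[n_x,O][n_x,O'].
$$

Itô's rule therefore yields

$$
\begin{aligned}
d\mathcal C(a,b)=\Big[&\mathcal C(\mathcal Aa,b)+\mathcal C(a,\mathcal Ab)+\gamma\sum_x\mathcal C(a^x,b^x)+\gamma_M\sum_x\langle\widehat{a^x}\rangle^*\langle\widehat{b^x}\rangle\\
&-4\gamma_M\sum_x\mathcal C(a,P_x)\,\mathcal C(P_x,b)\Big]dt+d\mathcal M .
\end{aligned}\tag{15}
$$

With $G=bQa^\dagger+a^\dagger Qb$, Eq. (10) gives the martingale part

$$
d\mathcal M=\sqrt{\gamma_B}\sum_x[\mathcal C(a^x,b)+\mathcal C(a,b^x)]\,dV_x-\frac{\sqrt{\gamma_M}}4\sum_x(G-QGQ)_{xx}\,dW_x .\tag{16}
$$

We want to bound $v=(\mathsf K-S_*)f$. Define its dressed version $\tilde v\in\mathrm{Ran}\,\Pi$ by

$$
\langle u,\tilde v\rangle=\mathcal C(\Phi u,\Phi f)-S_*\langle u,f\rangle,\qquad u\in\mathrm{Ran}\,\Pi .
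$$

Equation (8) gives $\|v-\tilde v\|\lesssim\mathcal R$. Let $\Lambda$ act as multiplication by $\lambda_q$. With $a=\Phi u$ and $b=\Phi f$, the drift in Eq. (15) has four contributions.

1. The two terms containing $\mathcal A$ equal $-\langle u,(\Lambda+\lambda_k)(\tilde v+S_*f)\rangle$.

2. By Eq. (8), the term proportional to $\gamma$ equals
$$
\frac D2\sum_xu'(x)^*f'(x)(1-s_x)+O(D\epsilon|k|\|u'\|)=\frac{Dk^2}2\langle u,f\rangle+O(D|k|\mathcal R\|u'\|).
$$

3. The next term is $O(\gamma_M\|a^{\rm off}\|_2\|b^{\rm off}\|_2)=O(\gamma_M\epsilon\|u\|)$, since $|\langle\widehat{a^x}\rangle|\le\sqrt2\|a^x\|_2$.

4. The last term is $-4\gamma_M\langle u,\mathsf K^2f\rangle+O(\gamma_M\epsilon\|u\|)$. Here we use the exact identity
$$
\mathsf K^2f=S_*^2f+(\mathsf K+S_*)v .
$$

The coefficient of $\langle u,f\rangle$ in the total is $-2\lambda_kS_*+Dk^2/2-4\gamma_MS_*^2$. By the definition of $S_*$, it is $O(\gamma_Mk^2)$. Using also $D|k|\le\sqrt{2D\gamma_M}$, we obtain

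$$
d\tilde v=\big[-(\Lambda+\lambda_k+4\gamma_MS_*)\tilde v-4\gamma_M\Pi\mathsf K\tilde v+\zeta\big]dt+d\mathcal M,\tag{17}
$$

where

$$
|\langle u,\zeta\rangle|\lesssim\mathcal R\,\big(\gamma_M\|u\|+\sqrt{D\gamma_M}\,\|u'\|\big).\tag{18}
$$

The nonlinearity of the filter now enters only through the positive operator $\mathsf K$. This makes an estimate uniform in $L$ possible.

To bound the noise in the Fourier component $q$, take $a=\phi_q/\sqrt L$. Both $a$ and $b$ have operator norm $O(L^{-1/2})$ and Hilbert–Schmidt norm $O(1)$. In Eq. (16) we then have

$$
|\mathcal C(a^x,b)|\lesssim\|a^x\|_2/\sqrt L,\qquad \gamma\sum_x\|a^x\|_2^2\lesssim\lambda_q,\qquad \|G\|_2^2\lesssim1/L,
$$

and similarly with $a$ and $b$ exchanged. Since $\lambda_k\lesssim\gamma_M$, the quadratic variation of this component grows at a rate

$$
O\big((\lambda_q+\gamma_M)/L\big).\tag{19}
$$

#### 4. Lower bound

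Let $\mathsf w=\gamma_M/(\gamma_M+\Lambda)$ on $\mathrm{Ran}\,\Pi$, so that $\mathsf w\Lambda=\gamma_M(1-\mathsf w)$. We apply Itô's rule to $\langle\tilde v,\mathsf w\tilde v\rangle$. Completing the square and using $0\le\mathsf K\le\frac12$ gives

$$
\mathrm{Re}\langle\mathsf w\tilde v,\mathsf K\tilde v\rangle\ge-\tfrac18\|(1-\mathsf w)\tilde v\|^2\ge-\tfrac18\langle\tilde v,(1-\mathsf w)\tilde v\rangle .
$$

The terms linear in $\tilde v$ in Eq. (17) therefore contribute at most

$$
-\gamma_M\langle\tilde v,(1-\mathsf w+8S_*\mathsf w)\tilde v\rangle\le-\gamma_MS_*\|\tilde v\|^2 .
$$

Because $Dq^2\mathsf w_q^2\lesssim\gamma_M$, Eq. (18) bounds the contribution of $\zeta$ by $O(\gamma_M\mathcal R\|\tilde v\|)$. There are $O(\epsilon L)$ momenta, so Eq. (19) bounds the Itô correction by $O(\gamma_M\epsilon)$. Stationarity implies

$$
S_*\,\mathbb E\|\tilde v\|^2\lesssim\mathbb E(\mathcal R\|\tilde v\|)+\epsilon .
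$$

With Eq. (14), this gives $\mathbb E\|\tilde v\|^2\lesssim\epsilon/S_*^2$, and the same bound holds for $v$. Finally, Eq. (11) gives

$$
S(k)\ge S_*+\mathbb E\langle f,v\rangle\ge S_*-O(\sqrt\epsilon/S_*),
$$

which is the lower bound in Eq. (3).

#### 5. Logarithmic charge variance

For $\ell=|A|$, the position-averaged variance is

$$
\frac1L\sum_{k\ne0}S(k)\,\frac{\sin^2(k\ell/2)}{\sin^2(k/2)} .
$$

Momenta $|k|>1/g$ contribute $O(g)$, since $S\le\chi$. Momenta $|k|<1/\ell$ contribute $O(g)$ by the upper bound in Eq. (3).

In between, replace $S(k)$ by $g|k|/2$. By Eq. (3) and $S_*(\kappa)=\kappa/2+O(\kappa^2)$, the total error is $O(g+\ell^2g^{-31/30})$. This is $O(g)$ for $\ell\le g^{1.01}$. In the remaining sum, write $\sin^2(k\ell/2)=\frac12(1-\cos k\ell)$. The constant term gives $(g/\pi)\ln(\ell/g)+O(g)$, and summation by parts bounds the oscillating term by $O(g)$. This proves Eq. (4). ∎

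## V. Conclusion and Outlook

The pinned phase of the monitored fermion chain survives dephasing, and strong dephasing extends it to arbitrarily weak measurements. The relevant parameter is the ratio $D/\gamma_M$ of the diffusion rate to the readout rate. When this ratio is large, it also fixes the amplitude of the inverse-square density correlations.

The main open problem is to extend the lower bound in Eq. (3) to $k\to0$ at fixed $g$. Our argument reveals the bath noise to the observer. The resulting pure Gaussian states are expected to localize at very large distances [5]. A proof of an asymptotically critical phase should therefore have to use the information that stays hidden in the bath.

## Appendix: Proof of Lemma 2

For large $g$ we have $\gamma_M/\gamma\le(\beta g)^{-2}$, so $\gamma_B$ and $\gamma$ are comparable. In this appendix, $\phi_p$ and $\lambda_p$ are defined with $\gamma_B$ in place of $\gamma$.

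Let $U_t$ be the one-particle unitary generated by $h$ and the noise $V$. For a fixed Hermitian $X_0$ with $\|X_0\|_\infty\le1$, put $X_t=U_tX_0U_t^\dagger$. Let $\langle\!\langle\cdot\rangle\!\rangle$ denote the average over $V$ and over $0\le t\le t_*=g/D$. We first show that

$$
\langle\!\langle\mathcal N(X)\rangle\!\rangle\lesssim g^{-1/5}.\tag{A1}
$$

### 1. A balance equation

Define

$$
b(r)=\frac1L\sum_x|X_{x+r,x}|^2,\qquad \Xi(X)=\frac1{4L}\sum_x\|[X,j_x]\|_2^2,
$$

$$
\Theta_p=\frac1L\|[X,e_p]\|_2^2=2\sum_r(1-\cos pr)\,b(r).
$$

Note that $\sum_rb(r)\le1$. Itô's rule for $\|[X_0,U_t^\dagger\phi_pU_t]\|_2^2$ gives

$$
\frac d{dt}E\|[X_t,\phi_p]\|_2^2=-2\lambda_pE\|[X_t,\phi_p]\|_2^2+\gamma_B\sum_xE\|[X_t,\phi_p^x]\|_2^2 .
$$

Insert Eqs. (7) and (8), divide by $2\lambda_pL$, and average over time. Since $\lambda_pt_*$ is of order $gp^2$, and $\Theta_p$ and $\Xi$ are bounded,

$$
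|\langle\!\langle\Theta_p-\Xi(X)\rangle\!\rangle|\lesssim|p|+\min\{1,1/(gp^2)\}.\tag{A2}
$$

Now take $p=p_1-p_2$, where $p_1,p_2$ are independent and uniform among the lattice momenta in $[0,p_0]$, with $p_0=g^{-3/10}$. Because $L\ge2\pi g$, the right side of Eq. (A2) averages to $O(p_0+g^{-1/2}/p_0)=O(g^{-1/5})$. The average of $\cos pr$ is a squared modulus, so it is nonnegative. It is also at least $1-p_0^2r^2/2$.

Let $R=g^{1/5}$. Let $\theta(r)$ equal one for $|r|\le R$, decrease linearly to zero at $|r|=2R$, and vanish beyond. Define the banded matrix $\tilde X_{xy}=\theta(x-y)X_{xy}$. The two bounds on the cosine show that the average of $1-\cos pr$ is at most $1-\theta(r)^2+2p_0^2R^2$. Consequently,

$$
\langle\!\langle\Xi(X)\rangle\!\rangle\le\frac2L\langle\!\langle\|X\|_2^2-\|\tilde X\|_2^2\rangle\!\rangle+O(g^{-1/5}).\tag{A3}
$$

### 2. Removing the distant matrix elements

Let $\mathsf T$ be the lattice shift. Since $\sum_xj_x^2=4-\mathsf T^2-\mathsf T^{-2}$, every Hermitian $X$ satisfies

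$$
\Xi(X)=\frac2L\|X\|_2^2-\frac1L\mathrm{Re}\,\mathrm{tr}(\mathsf T^2X^2)-\frac1{2L}\sum_x\mathrm{tr}(j_xXj_xX).\tag{A4}
$$

The last term is the same for $X$ and $\tilde X$, because it involves only entries with $|x-y|\le2$.

The middle term is small for both matrices. Banding commutes with the diagonal noise, and $\theta$ is $1/R$-Lipschitz. Thus $\tilde X_t$ obeys the same stochastic equation as $X_t$, up to a drift of Hilbert–Schmidt norm $O(J\sqrt L/R)$. As $\mathsf T^2$ is off-diagonal and commutes with $h$,

$$
\frac d{dt}E\,\mathrm{tr}(\mathsf T^2\tilde X_t^2)=-\gamma_BE\,\mathrm{tr}(\mathsf T^2\tilde X_t^2)+O(JL/R).
$$

The same equation holds for $X_t$ without the error term. Since $\gamma_Bt_*\gtrsim g$, the middle term of Eq. (A4) has time average $O(g^{-1/5})$ in both cases. Combining Eqs. (A3) and (A4) yields

$$
\langle\!\langle\Xi(\tilde X)\rangle\!\rangle\lesssim g^{-1/5}.
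$$

The commutator $B_x=[\tilde X,j_x]$ has the entries

$$
\begin{aligned}
(B_x)_{x+m,x+1}&=\tilde X_{x+m,x}\qquad(m=2,3),\\
(B_x)_{x+2,x}&=\tilde X_{x+2,x+1}-\tilde X_{x+2,x-1},\\
(B_x)_{x+1,x}&=\tilde X_{x+1,x+1}-\tilde X_{xx}-\tilde X_{x+1,x-1}.
\end{aligned}
$$

They give $\mathcal N(X)=\mathcal N(\tilde X)\lesssim\Xi(\tilde X)$, which proves Eq. (A1).

### 3. Restoring the measurements

By Eq. (10), the drift of $U_t^\dagger Q_tU_t$ is $-\gamma_MU_t^\dagger Q_t^{\rm off}U_t$. Its squared Hilbert–Schmidt norm is always $L$. For $t\le t_*$, it follows that

$$
E\|Q_t-U_tQ_0U_t^\dagger\|_2^2\le2\gamma_MtL\le L/g .
$$

Next, $E\,U_t^\dagger\phi_kU_t=e^{-\lambda_kt}\phi_k$. Together with Eq. (7), this gives

$$
E\|U_t^\dagger e_kU_t-e_k\|_2^2\lesssim L(\lambda_kt+k^2)\lesssim L/g .
$$

Hence $Q_te_kQ_t$ differs from $U_tQ_0e_kQ_0U_t^\dagger$ by $O(L/g)$ in mean squared Hilbert–Schmidt norm.

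The matrix $Q_0$ is independent of the future noise. We may therefore apply Eq. (A1) to $X_0=Q_0$ and to the Hermitian and anti-Hermitian parts of $Q_0e_kQ_0$. The function $\mathcal N^{1/2}$ is a seminorm bounded by a constant times $\|\cdot\|_2/\sqrt L$. Stationarity of $Q_t$ now proves the lemma. ∎
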